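\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1.25in]{geometry}
\usepackage[small]{titlesec}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\eps}{\varepsilon}
\newcommand{\dmax}{d_{\max}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Local Correlated Equilibria and Amenable Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
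\maketitle

\begin{abstract}
Hutchcroft, Rospuskova and Tamuz showed that if agents on a network coordinate with inefficiency $\eps$ by sending messages to distance $r$, then the network can be cut into communities of radius $r$ by removing a $\sqrt{8\eps}$ fraction of its edges. They conjectured that a similar result holds for local correlated equilibria, where one assumes only that agents more than $2r$ apart act independently. We prove such a result, with the same fraction $\sqrt{8\eps}$ and with communities of radius $O(r(\log\frac1\eps+\log\log d))$, where $d$ is the maximum degree. Independence is not needed: it is enough that distant agents are not positively correlated. Under this weaker hypothesis we show that the radius is optimal up to a constant factor, simultaneously in $\eps$ and in $d$.
\end{abstract}

\section{Introduction}

People who want to use the same convention as their neighbors have many ways of settling on one. They may talk to each other, follow a local authority, or react to events that they observe together. An analyst will rarely know which of these is at work. She may nevertheless be confident that the mechanism is local, so that what is chosen in one region says nothing about what is chosen far away. We ask what this alone implies about the networks on which coordination can succeed.

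\citet{HRT}, henceforth HRT, answer this question for one mechanism. In their model agents randomize independently, send messages to distance $r$, and choose between two symmetric actions. They show that if the inefficiency is $\eps$, then the network is $(\sqrt{8\eps},r)$-\emph{amenable}: deleting a $\sqrt{8\eps}$ fraction of the edges leaves communities of radius $r$. They also propose a solution concept that does not refer to a mechanism. An \emph{$r$-local correlated equilibrium} is a correlated equilibrium in which groups of agents more than $2r$ apart act independently. HRT analyze these equilibria on cycles, and conjecture in their \S6 that an analogue of their theorem holds on all graphs. Their proof does not apply, as it attributes each action to independent sources of randomness, and there need not be any.

We prove the conjecture in the following form (Theorem~\ref{thm:game}). If an $r$-local correlated equilibrium treats the actions symmetrically and has inefficiency $\eps$, then the network is $(\sqrt{8\eps},R)$-amenable, where
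\begin{equation}\label{eq:radius}
 R=O\left(r\log\frac{\log(\dmax+1)}{\eps}\right)
\end{equation}
and $\dmax$ is the maximum degree. The fraction of deleted edges is thus the same as in the messaging model, and the radius is still linear in $r$. Some increase in the radius is unavoidable, as the statement is false with $R=r$.

The proof uses very little of the independence assumption. It applies to real-valued outcomes, and requires only that outcomes more than $2r$ apart have non-positive covariance (Theorem~\ref{thm:general}). This allows for global correlation devices of any kind, as long as they do not make distant agents tend to agree. In this generality we show that \eqref{eq:radius} is the correct order of magnitude for every small $\eps$ and every degree bound $\dmax\geq 8$ (Theorem~\ref{thm:lower}). In particular the doubly logarithmic dependence on the degree cannot be removed. We do not know whether it can be removed when distant agents are exactly independent.

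Our main tool is an inequality between the correlations of neighbors and the spectral radii of balls (Lemma~\ref{lem:walks}). To prove it we square a weighted adjacency matrix again and again, each time erasing the entries that connect distant agents. Erasing them cannot decrease the inner product with the covariance matrix. It does, however, confine the walks that the matrix counts: each round doubles their length, and adds only $r$ to the distance they can travel. Convex duality then gives each agent a distribution over nearby leaders, with neighbors receiving similar distributions. From there on we follow HRT, and couple these distributions to form communities.

\paragraph{Related literature.}
The closest work after HRT is by \citet{PK}. For binary actions in the messaging model they improve $\sqrt{8\eps}$ to $O(\eps\log\frac1\eps)$ and show that no linear bound holds, and for real-valued outcomes they show that the square root is necessary. Their upper bound also relies on independent sources. It is stronger than ours when actions are binary and such sources exist, and does not apply otherwise. Processes that are independent at long range are known as finitely dependent. That they need not be local functions of independent variables is shown by \citet{BGM} and \citet{HL}, among others; see \citet{Akbari} for their role in distributed computing.

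Covariance matrices that vanish at long range appear in coarse geometry, in one of the characterizations of property~A \citep{Tu,BNW}. The standard argument there approximates the square root of the matrix by a polynomial. For bounded degree graphs this already gives a qualitative form of the conjecture. But at a fixed accuracy the radius it guarantees is of order $r\sqrt{V}$, where $V$ is the largest size of a ball of radius $2r$, and this can be exponential in $r$. The argument also needs the distant covariances to be exactly zero. For invariant processes on regular trees, square roots give a sharp bound on correlations; see, e.g., \citet[Proposition~3]{Aronesty}.

Some of our ingredients are borrowed from elsewhere. Finding non-expanding sets by running a walk for a time logarithmic in the volume is an idea familiar from \citet{ABS}. The passage from local norm estimates to property~A by duality appears in \citet{Sako}. Replacing a vanishing condition on a positive definite kernel by a sign condition goes back to \citet{Delsarte}.

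\section{Model}

A finite set $N$ of agents is connected by a simple undirected graph $G=(N,E)$. As in HRT, $E\neq\emptyset$ is the set of ordered pairs of neighbors. We write $\dist$ for the graph distance, $B_R(i)$ for the set of agents within distance $R$ of $i$, and $\dmax$ for the maximum degree. Throughout, $r$ is a positive integer and $\log$ is the natural logarithm.

Each agent $i$ takes an action $a_i\in\{-1,+1\}$ and loses $|a_i-a_j|$ for each neighbor $j$. A distribution over action profiles is \emph{action-symmetric} if $a$ and $-a$ are equally likely. It is \emph{$r$-local} if $(a_i)_{i\in N_1}$ and $(a_j)_{j\in N_2}$ are independent whenever all distances between $N_1$ and $N_2$ exceed $2r$. Incentives will play no role, and so our results on $r$-local distributions apply in particular to $r$-local correlated equilibria.

More generally, a \emph{field} is a collection $X=(X_i)_{i\in N}$ of real random variables with mean zero and variance one. Its \emph{inefficiency} is
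\[
 I(X)=\frac1{|E|}\sum_{(i,j)\in E}\frac12\E{(X_i-X_j)^2}
     =\frac1{|E|}\sum_{(i,j)\in E}\bigl(1-\E{X_iX_j}\bigr).
\]
For action-symmetric actions this is the expected loss per edge.

\begin{definition}
A field $X$ is weakly $r$-local if $\E{X_iX_j}\leq0$ whenever $\dist(i,j)>2r$.
\end{definition}

Every action-symmetric $r$-local distribution is weakly $r$-local, and so is every mixture of such distributions.

\subsection{Amenable graphs}

We say that $C\subseteq N$ has radius at most $R$ if $C\subseteq B_R(c)$ for some $c\in N$.\footnote{This is the convention of \citet{PK}, and it is what the coupling argument of HRT produces. The definition in HRT asks in addition that $c\in C$. Moving the center into $C$ at most doubles the radius, and our lower bounds hold under either convention.}

\begin{definition}
The graph $G$ is $(\delta,R)$-amenable if $N$ can be partitioned into connected sets of radius at most $R$ so that at most $\delta|E|$ of the pairs $(i,j)\in E$ have $i$ and $j$ in different sets.
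\end{definition}

We call the sets \emph{communities}, and say that an edge between two communities is \emph{cut}.

Our examples of non-amenable graphs are built from expanders. There is a constant $\alpha\in(0,1]$, fixed for the rest of the paper, such that for every even $n\geq4$ there is a $3$-regular graph on $n$ vertices in which at least $\alpha|F|$ edges leave each set $F$ of at most $n/2$ vertices. We call such a graph an \emph{expander}. A random $3$-regular graph is an expander with probability tending to one \citep{Bollobas}, and with probability tending to one its diameter is $(1+o(1))\log_2n$ \citep{BdlV}.

This already shows that the theorem of HRT cannot extend verbatim to $r$-local distributions. Take a large graph with both properties, and let $r$ be half its diameter, rounded up. No two agents are more than $2r$ apart, so having everyone follow one fair coin is an $r$-local correlated equilibrium, with inefficiency zero. But for fixed $\gamma<2$ a ball of radius $\gamma r$ contains at most $3\cdot2^{\gamma r}=o(n)$ agents, and so any partition into communities of this radius cuts at least an $\alpha/3$ fraction of the edges. The radius must therefore be allowed to grow by a factor of at least two.

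\section{Local correlation requires amenability}

Our first result says that a logarithmic factor is enough.

\begin{theorem}\label{thm:game}
Let $0<\eps\leq1/8$, and suppose that $G$ has an action-symmetric $r$-local distribution with inefficiency at most $\eps$. Then $G$ is $(\sqrt{8\eps},kr)$-amenable, where
\begin{equation}\label{eq:k}
 k=\left\lceil\log_2\frac{\log(\dmax+1)}{\eps^{3/2}}\right\rceil .
\end{equation}
\end{theorem}

The restriction on $\eps$ is harmless, since otherwise $\sqrt{8\eps}>1$. By Theorem~1 of HRT, a partition into communities that cuts a $\delta$ fraction of the edges yields a \emph{leader equilibrium} of the messaging game with inefficiency at most $\delta$, in which each community follows a coin tossed by one of its members. So whenever some $r$-local correlation device achieves inefficiency $\eps$, leaders who communicate to distance $2kr$ achieve $\sqrt{8\eps}$.

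Theorem~\ref{thm:game} is a special case of a statement about weakly local fields, in which the radius can be traded against the number of cut edges. Let
\[
 \Phi(s)=\frac{\sqrt{8s}}{1+\sqrt{2s}},\qquad s\geq0.
\]
This function is increasing and concave, being a composition of two such functions.

\begin{theorem}\label{thm:general}
Suppose that $G$ has a weakly $r$-local field with inefficiency at most $\eps$. Then for every integer $k\geq2$ the graph $G$ is
\[
 \Bigl(\Phi\bigl(\eps+2^{1-k}\log(\dmax+1)\bigr),\;kr\Bigr)\text{-amenable}.
\]
In particular, if $0<\eps\leq1/8$ and $k$ is given by \eqref{eq:k}, then $G$ is $(\sqrt{8\eps},kr)$-amenable.
\end{theorem}

For the rest of this section we fix $k\geq2$ and write
\[
 \kappa=(\dmax+1)^{2^{1-k}}.
\]
The proof has three steps. We first show that if neighbors are highly correlated, then some ball has a large spectral radius. We then apply this to all weightings of the graph to obtain a distribution over leaders for each agent. Lastly we couple these distributions.

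\subsection{Confined walks}

An \emph{edge weighting} is a symmetric matrix $P\in\R^{N\times N}$ with non-negative entries, such that $P_{ij}=0$ unless $(i,j)\in E$. For $B\subseteq N$ we denote by $P_B$ the principal submatrix indexed by $B$, and by $\|P_B\|$ its Euclidean operator norm.

\begin{lemma}\label{lem:walks}
Let $K\in\R^{N\times N}$ be positive semidefinite, with $K_{ij}\leq0$ whenever $\dist(i,j)>2r$. Then for every edge weighting $P$,
\[
 \tr(PK)\leq\kappa\cdot\max_{c\in N}\|P_{B_{kr}(c)}\|\cdot\tr K.
\]
\end{lemma}

\begin{proof}
Denote the maximum by $\lambda$. We may assume that $\tr(PK)>0$, so that $\tr K>0$. For a symmetric matrix $M$ let $\tau(M)=\tr(MK)/\tr K$. If $(v_h)_h$ is an orthonormal basis of eigenvectors of $M$, then $\tau(M)$ is the average of the eigenvalues of $M$ with respect to the probability weights $v_h^{\top}Kv_h/\tr K$. Hence $\tau(M)\leq\|M\|$, and by Jensen's inequality $\tau(M^{q})\geq\tau(M)^{q}$ for every even $q$.

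Let $P_0=P^{2r}$, and define recursively
\[
 (P_{s+1})_{ij}=
 \begin{cases}
 (P_s^2)_{ij}&\text{if }\dist(i,j)\leq2r,\\
 0&\text{otherwise.}
 \end{cases}
\]
All of these matrices are symmetric, have non-negative entries, and vanish on pairs at distance more than $2r$. By the sign condition on $K$,
\[
 \tr(P_s^2K)-\tr(P_{s+1}K)=\sum_{\dist(i,j)>2r}(P_s^2)_{ij}K_{ij}\leq0.
\]
Thus $\tau(P_{s+1})\geq\tau(P_s^2)\geq\tau(P_s)^2$. As $\tau(P_0)\geq\tau(P)^{2r}$, we get
\begin{equation}\label{eq:squaring}
 \|P_s\|\geq\tau(P_s)\geq\tau(P)^{2^{s+1}r}.
\end{equation}

To bound $\|P_s\|$ from above we describe its entries in terms of walks. Call every walk of length $2r$ in $G$ \emph{$0$-admissible}. Call a walk \emph{$(s+1)$-admissible} if both of its halves are $s$-admissible and its endpoints are within distance $2r$. The weight of a walk is the product of the entries of $P$ along it. By induction, $(P_s)_{ij}$ is the total weight of the $s$-admissible walks from $i$ to $j$.

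We claim that every vertex of an $s$-admissible walk is within distance $(s+1)r$ of at least one endpoint, and within distance $(s+2)r$ of both. This is clear for $s=0$. Assume it for $s$, and consider an $(s+1)$-admissible walk from $i$ to $j$ with midpoint $z$. Both $i$ and $z$ are within distance $2r$ of $j$. If $v$ is on the first half of the walk, then $\dist(v,i)\leq(s+2)r$. Also, $v$ is within distance $(s+1)r$ of either $i$ or $z$, and so $\dist(v,j)\leq(s+3)r$. The second half is symmetric, and the claim follows.

Now take $s=k-2$. The $s$-admissible walks have length $t=2^{k-1}r$, and those that start at $i$ stay in $B=B_{kr}(i)$ and end in $B_{2r}(i)$. By Cauchy--Schwarz,
\[
 \sum_j(P_s)_{ij}\leq\sum_{j\in B_{2r}(i)}\bigl((P_B)^t\bigr)_{ij}
 \leq\sqrt{|B_{2r}(i)|}\,\lambda^t\leq(\dmax+1)^r\lambda^t.
\]
The norm of a symmetric matrix with non-negative entries is at most its largest row sum. Together with \eqref{eq:squaring} this gives $\tau(P)^t\leq(\dmax+1)^r\lambda^t$, that is, $\tau(P)\leq\kappa\lambda$.
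\end{proof}

\subsection{Leader distributions}

HRT let each agent choose a leader in proportion to that leader's influence on her action. Since we have no independent sources, there are no influences to measure. We instead optimize over all choices of leader distributions, and use Lemma~\ref{lem:walks} to bound the optimum.

For non-negative measures $\mu,\nu$ on $N$, the \emph{Hellinger affinity} is
\[
 \rho(\mu,\nu)=\sum_{c\in N}\sqrt{\mu(c)\nu(c)}.
\]
It is continuous and jointly concave in $(\mu,\nu)$.

\begin{proposition}\label{prop:leaders}
Let $X$ be a weakly $r$-local field. There are probability measures $(\mu_i)_{i\in N}$, with $\mu_i$ supported on $B_{kr}(i)$, such that
\[
 \rho(\mu_i,\mu_j)\geq\frac1\kappa\E{X_iX_j}\qquad\text{for every }(i,j)\in E.
\]
\end{proposition}

\begin{proof}
Let $K$ be the covariance matrix of $X$, and fix an edge weighting $A$. For $u\in[0,\infty)^N$ let
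\[
 \Psi(u)=\max\sum_{i,j}A_{ij}\,\rho(\nu_i,\nu_j),
\]
where the maximum is over all families in which $\nu_i$ is a non-negative measure on $B_{kr}(i)$ of total mass $u_i$. We first show that
\begin{equation}\label{eq:psi}
 \Psi(\one)\geq\frac1\kappa\sum_{i,j}A_{ij}K_{ij},
\end{equation}
where $\one$ is the all-ones vector.

The function $\Psi$ is non-negative, concave and positively homogeneous of degree one. As $\one$ is in the interior of its domain, there is a supergradient $w\in\R^N$, so that $\Psi(u)\leq\Psi(\one)+w\cdot(u-\one)$ for all $u$. Taking $u=0$ and $u=2\cdot\one$ shows that $\Psi(\one)=\sum_iw_i$. Hence $0\leq\Psi(u)\leq w\cdot u$ for all $u$, and in particular $w\geq0$.

Suppose that $f\in\R^N$ is supported on $B_{kr}(c)$. Letting $\nu_i$ be the point mass of size $f_i^2$ at $c$, we see that
\begin{equation}\label{eq:local}
 \sum_{i,j}A_{ij}|f_i||f_j|\leq\Psi\bigl((f_i^2)_i\bigr)\leq\sum_iw_if_i^2.
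\end{equation}
For $\delta>0$ let $W$ be the diagonal matrix with entries $w_i+\delta$, and let $P=W^{-1/2}AW^{-1/2}$. By \eqref{eq:local}, $\|P_{B_{kr}(c)}\|\leq1$ for every $c$. The matrix $W^{1/2}KW^{1/2}$ is positive semidefinite, and its entries have the same signs as those of $K$. Applying Lemma~\ref{lem:walks} to it and to $P$ gives
\[
 \tr(AK)\leq\kappa\sum_i(w_i+\delta)=\kappa\bigl(\Psi(\one)+\delta|N|\bigr).
\]
Letting $\delta\to0$ proves \eqref{eq:psi}.

Consider now the zero-sum game in which the minimizer chooses an edge weighting $A$ whose entries sum to one, the maximizer chooses probability measures $\mu_i$ on $B_{kr}(i)$, and the payoff is
\[
 \sum_{i,j}A_{ij}\bigl(\rho(\mu_i,\mu_j)-K_{ij}/\kappa\bigr).
\]
The strategy sets are compact and convex, and the payoff is continuous, linear in $A$ and concave in $(\mu_i)_i$. By \eqref{eq:psi} every $A$ has a reply with non-negative payoff. By the minimax theorem a single family $(\mu_i)_i$ has non-negative payoff against every $A$. Taking $A$ to be supported on a single undirected edge completes the proof.
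\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

We use the same coupling as HRT.

\begin{proposition}[\citealp{KT,AS}]\label{prop:coupling}
For any probability measures $(\mu_i)_{i\in N}$ on a finite set there are random variables $(L_i)_{i\in N}$, defined on one probability space, such that $L_i$ has law $\mu_i$ and
\[
 \Prob{L_i\neq L_j}\leq\frac{2\tv(\mu_i,\mu_j)}{1+\tv(\mu_i,\mu_j)}\qquad\text{for all }i,j,
\]
where $\tv(\mu,\nu)=\frac12\sum_c|\mu(c)-\nu(c)|$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $(\mu_i)_i$ be given by Proposition~\ref{prop:leaders}, and write $\rho_{ij}=\rho(\mu_i,\mu_j)$. Since $\kappa\geq1$,
\begin{equation}\label{eq:average}
 \frac1{|E|}\sum_{(i,j)\in E}(1-\rho_{ij})\leq1-\frac{1-\eps}{\kappa}\leq\eps+\log\kappa.
\end{equation}
Factoring $\mu_i-\mu_j=(\sqrt{\mu_i}-\sqrt{\mu_j})(\sqrt{\mu_i}+\sqrt{\mu_j})$ and applying Cauchy--Schwarz,
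\[
 \tv(\mu_i,\mu_j)\leq\tfrac12\sqrt{(2-2\rho_{ij})(2+2\rho_{ij})}\leq\sqrt{2(1-\rho_{ij})}.
\]
The variables of Proposition~\ref{prop:coupling} therefore satisfy $\Prob{L_i\neq L_j}\leq\Phi(1-\rho_{ij})$. By \eqref{eq:average} and Jensen's inequality, the expected fraction of pairs $(i,j)\in E$ with $L_i\neq L_j$ is at most $\Phi(\eps+\log\kappa)$. Fix a realization, of positive probability, in which the fraction is at most this large. Let the communities be the connected components of the subgraphs induced by the sets $\{i:L_i=c\}$, for $c\in N$. Each is contained in the corresponding ball $B_{kr}(c)$, and an edge is cut only if $L_i\neq L_j$. As $\log\kappa=2^{1-k}\log(\dmax+1)$, this proves the first assertion.

If $0<\eps\leq1/8$ and $k$ is given by \eqref{eq:k}, then $k\geq2$ and $\log\kappa\leq2\eps^{3/2}$. So $s=\eps+\log\kappa$ satisfies $\eps\leq s\leq\eps(1+\sqrt\eps)^2$, and
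\[
 \Phi(s)\leq\frac{\sqrt{8\eps}\,(1+\sqrt\eps)}{1+\sqrt{2\eps}}\leq\sqrt{8\eps}.\qedhere
\]
\end{proof}

\section{Optimality of the radius}\label{sec:lower}

Each round of squaring in the proof of Lemma~\ref{lem:walks} adds $r$ to the radius. Our next result shows that, up to a constant factor, all of these rounds are needed. This remains true if we allow any constant multiple of $\sqrt\eps$ in place of $\sqrt{8\eps}$.

\begin{theorem}\label{thm:lower}
For every $C>0$ there are $c,\eps_0>0$ with the following property. For every integer $d\geq8$ and every $0<\eps\leq\eps_0$ there are an $r$ and a graph $G$ of maximum degree at most $d$, such that $G$ has a weakly $r$-local field with inefficiency at most $\eps$, and $G$ is not
\[
 \left(C\sqrt\eps,\;cr\log\frac{\log d}{\eps}\right)\text{-amenable}.
\]
\end{theorem}

The dependence on the degree persists for binary actions, and even if we are willing to cut a fixed fraction $\beta=\alpha/50$ of the edges.

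\begin{theorem}\label{thm:lower-binary}
For every $\eps>0$ there is a $c>0$ such that for all large $d$ there is a graph of maximum degree at most $d$ that has an action-symmetric, weakly $4$-local distribution of actions with inefficiency at most $\eps$, and is not $(\beta,c\log\log d)$-amenable.
\end{theorem}

\subsection{A covariance function with many scales}

Both theorems come from a single construction on a hypercube. Fix $\eta\in(0,1/4]$ and a positive integer $\ell$, and let $b=\lceil12/\eta\rceil$. Let
\[
 \Gamma=\Z_2^{b}\times\Z_2^{b^2}\times\cdots\times\Z_2^{b^\ell}.
\]
We write $x\in\Gamma$ as a sequence of blocks $(x_1,\ldots,x_\ell)$, denote by $|x_h|$ the number of ones in block $h$, and set
\[
 \|x\|=\sum_{h=1}^\ell b^{-h}|x_h|.
\]
Then $\|x+y\|$ is a metric on $\Gamma$, in which each block has diameter one and $\Gamma$ has diameter $\ell$. A function $\phi\colon\Gamma\to\R$ is \emph{positive definite} if the matrix $(\phi(x+y))_{x,y}$ is positive semidefinite.

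\begin{lemma}\label{lem:kernel}
There is a positive definite $\phi\colon\Gamma\to\R$ such that $\phi(0)=1$, $\phi(e)\geq1-3\eta$ for each standard basis vector $e$, and $\phi(x)<0$ whenever $\|x\|>2$.
\end{lemma}

The point is that the threshold $2$ does not depend on $\ell$. We start with a function that decays exponentially in the number of ones, and add one small term for each scale. The term for scale $q$ is slightly negative as soon as one of the first $q$ blocks is non-zero. It decays a little more slowly than the earlier terms along the later blocks, and since these blocks are much larger, it outweighs those terms at all distant points.

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
For $0\leq q\leq\ell$ let
\[
 g_q(x)=\exp\Bigl(-\eta\sum_{h>q}(1-2^{q-h})|x_h|\Bigr).
\]
Let $s_0=1$. For $1\leq q\leq\ell$ let $n_q=b+\cdots+b^q$ and
\[
 s_q(x)=
 \begin{cases}
 1&\text{if }x_1=\cdots=x_q=0,\\
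 -1/(2^{n_q}-1)&\text{otherwise.}
 \end{cases}
\]
Let $w_q=\eta2^{-q}$ for $1\leq q\leq\ell$, let $w_0=1-\sum_{q\geq1}w_q\geq1-\eta$, and define
\[
 \phi=\sum_{q=0}^\ell w_qs_qg_q.
\]

For $t\in(0,1]$ and $z\in\{0,1\}$ we have $t^z=\frac{1+t}2+\frac{1-t}2(-1)^z$, so each $g_q$ is a convex combination of characters of $\Gamma$. For $q\geq1$, $s_q$ is the average of the non-trivial characters of the first $q$ blocks. Hence $\phi$ is a convex combination of characters. It is therefore positive definite, and $\phi(0)=1$. For a basis vector $e$,
\[
 \phi(e)\geq(1-\eta)\exp(-\eta)-\eta\geq1-3\eta.
\]

Suppose that $\|x\|>2$. Let $p$ be the index of the first non-zero block of $x$, and let $\sigma=\sum_{h>p}2^{p-h}|x_h|$. Block $p$ contributes at most one to $\|x\|$, and so
\[
 1<\sum_{h>p}b^{-h}|x_h|=b^{-p}\sum_{h>p}(2/b)^{h-p}\,2^{p-h}|x_h|\leq\frac{2\sigma}{b^{p+1}}.
\]
Since $\eta b\geq12$, this gives $\eta\sigma/2>3b^p$. For $q<p$ we have $s_q(x)=1$ and
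\[
 g_q(x)\leq\exp\Bigl(-\eta\sum_{h>p}(1-2^{p-1-h})|x_h|\Bigr)=g_p(x)\exp(-\eta\sigma/2).
\]
For $q\geq p$ we have $s_q(x)<0$. Dropping the terms with $q>p$, we obtain
\[
 \phi(x)\leq g_p(x)\bigl(\exp(-3b^p)-\eta2^{-p-n_p}\bigr).
\]
Finally, $\eta\geq1/b\geq2^{-b^p}$, $p\leq b^p$ and $n_p\leq2b^p$. Thus $\eta2^{-p-n_p}\geq16^{-b^p}>\exp(-3b^p)$, and $\phi(x)<0$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:lower} and~\ref{thm:lower-binary}}

If the edges of the hypercube are weighted so that each block has the same total weight, then every set whose radius is a small fraction of $\ell$ has a large boundary. In Appendix~\ref{app:network} we turn this weighted hypercube into an ordinary network with a prescribed degree bound, and obtain the following.

\begin{proposition}\label{prop:network}
Let $\eta\in(0,1/4]$ and $b=\lceil12/\eta\rceil$. Let $\ell\geq32$, $d\geq8$ and $m\geq1$ be integers with $m\log_2d\geq8b^\ell$. Then there is a graph of maximum degree at most $d$ that is not $(\beta/m,\,m\ell/32)$-amenable, and that has a weakly $4m$-local Gaussian field with inefficiency at most $8\eta/m^2$, in which all neighbors are positively correlated.
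\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let
\[
 \eta=\min\left\{\frac14,\frac{\beta^2}{32C^2}\right\},\qquad
 m=\left\lfloor\frac{\beta}{C\sqrt\eps}\right\rfloor,\qquad
 \ell=\left\lfloor\log_b\frac{m\log_2d}{8}\right\rfloor,\qquad r=4m.
\]
Note that $b$ depends only on $C$. Choose $\eps_0<1$ so that $\eps\leq\eps_0$ implies both $m\geq8b^{32}$ and $m\geq8b\,\eps^{-1/3}$. Then $\ell\geq32$, so Proposition~\ref{prop:network} applies, and
\[
 \ell\geq\log_b\bigl(\eps^{-1/3}\log_2d\bigr)\geq\frac1{3\log b}\log\frac{\log d}{\eps}.
\]
As $m\geq\beta/(2C\sqrt\eps)$, the inefficiency is at most $8\eta/m^2\leq\eps$. As $C\sqrt\eps\leq\beta/m$, the graph is not $(C\sqrt\eps,r\ell/128)$-amenable. We may thus take $c=1/(384\log b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower-binary}]
Apply Proposition~\ref{prop:network} with $m=1$, $\eta=\min\{1/4,\eps^2/32\}$ and $\ell=\lfloor\log_b(\frac18\log_2d)\rfloor$. For large $d$ we have $\ell\geq32$ and $\ell\geq\log\log d/(2\log b)$, which gives the claimed non-amenability.

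Let $X$ be the Gaussian field and let $a_i$ be the sign of $X_i$. These actions are action-symmetric. If $\E{X_iX_j}=\cos\theta$ with $\theta\in[0,\pi]$, then $\E{a_ia_j}=1-2\theta/\pi$, which has the same sign as $\cos\theta$. So the actions are weakly $4$-local. For neighbors $\theta\leq\pi/2$, hence $1-\cos\theta\geq\theta^2/4$ and $1-\E{a_ia_j}\leq2\sqrt{1-\cos\theta}$. By Jensen's inequality $I(a)\leq2\sqrt{8\eta}\leq\eps$.
\end{proof}

\section{Conclusion}

We have shown that efficient coordination requires an amenable network, however the agents' choices come to be correlated, provided that positive correlation does not extend beyond distance $2r$. Under this assumption the radius of the communities exceeds $r$ by a factor whose worst-case order is exactly $\log\frac1\eps+\log\log\dmax$.

Two questions about $r$-local distributions remain open. The first is whether exact independence allows a constant factor in the radius. For these distributions we know only that the factor is at least two and at most \eqref{eq:k}. The fields of \S\ref{sec:lower} do not settle this, because their distant covariances are negative rather than zero. They do show that a proof of a constant factor would have to use more than the signs of these covariances. The second question is whether the bound $O(\eps\log\frac1\eps)$ of \citet{PK} for binary actions extends from the messaging model to all $r$-local distributions, at some radius depending only on $r$, $\eps$ and $\dmax$.

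\appendix

\section{Proof of Proposition~\ref{prop:network}}\label{app:network}

Let $\Gamma$ and $\phi$ be as in Lemma~\ref{lem:kernel}. In this appendix we count edges as unordered pairs, which affects neither the inefficiency nor the fraction of cut edges.

\paragraph{A multigraph.}
We first define a multigraph $Q$ on $\Gamma$. If $x$ and $y$ differ in a single coordinate, and this coordinate is in block $h$, join them by $|\Gamma|b^{\ell-h}$ \emph{heavy} edges. Each vertex then meets
\[
 M=\ell b^\ell|\Gamma|
\]
heavy edges. In addition, join every pair $x\neq y$ with $\phi(x+y)>0$ by two \emph{light} edges. Each vertex meets the same number of light edges, and this number is at most $2|\Gamma|\leq2M/b\leq\eta M$. So $Q$ is regular, of some even degree $D$ with $M\leq D\leq2M$. By Lemma~\ref{lem:kernel}, the endpoints of every edge of $Q$ satisfy $\phi(x+y)>0$ and $\|x+y\|\leq2$.

Sets of small radius span few heavy edges. Specifically, for every $z\in\Gamma$,
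\begin{equation}\label{eq:expansion}
 \text{a set }F\subseteq\{x:\|x+z\|\leq\ell/8\}\text{ spans at most }M|F|/8\text{ heavy edges.}
\end{equation}
To see this, charge each heavy edge to the endpoint that differs from $z$ in the coordinate of that edge. The number of edges charged to $x$ is
\[
 \sum_h|x_h+z_h|\cdot|\Gamma|b^{\ell-h}=\frac M\ell\|x+z\|,
\]
which is at most $M/8$ for $x\in F$.

\paragraph{The network.}
Since $|\Gamma|\leq2^{2b^\ell}$, $m\log_2d\geq8b^\ell$ and $d\geq8$, we have
\[
 D\leq2\ell\cdot b^\ell\cdot2^{2b^\ell}\leq2^{4b^\ell}\leq d^{m/2}\leq(d-5)^m.
\]
There is therefore a rooted tree on $D$ vertices, of depth at most $m$, in which each vertex has at most $d-5$ children. Let $J$ be the union of this tree and an expander on the same vertices. It has maximum degree at most $d-1$, diameter at most $2m$, and at most $3D$ edges.

To form $G$, take a copy $J_x$ of $J$ for each $x\in\Gamma$. We call these copies \emph{hubs}. For each edge of $Q$ between $x$ and $y$ add a path with $m$ edges from a vertex of $J_x$ to a vertex of $J_y$, in such a way that each hub vertex is an endpoint of exactly one path. We call these paths \emph{links}, and call a link heavy or light according to the edge it replaces. The graph $G$ is simple and has maximum degree at most $d$. Its number of edges is at most
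\begin{equation}\label{eq:edges}
 3D|\Gamma|+\tfrac12mD|\Gamma|\leq8mM|\Gamma|.
\end{equation}

\paragraph{The field.}
Let $(Y_x)_{x\in\Gamma}$ be a centered Gaussian vector with $\E{Y_xY_y}=\phi(x+y)$, and set $X_i=Y_x$ for $i\in J_x$. On a link from $J_x$ to $J_y$ we interpolate along the circular arc from $Y_x$ to $Y_y$. That is, with $\theta=\arccos\phi(x+y)\in[0,\pi/2)$, the vertex $t$ steps from $J_x$ receives
\[
 \frac{\sin((1-t/m)\theta)}{\sin\theta}\,Y_x+\frac{\sin(t\theta/m)}{\sin\theta}\,Y_y,
\]
or simply $Y_x$ if $\theta=0$. These variables have unit variance, and consecutive ones have covariance $\cos(\theta/m)>0$. Each edge of the link thus contributes
\[
 1-\cos(\theta/m)\leq\frac{\theta^2}{2m^2}\leq\frac{2(1-\cos\theta)}{m^2}
\]
to the sum defining $I(X)$. This is at most $6\eta/m^2$ on a heavy link and at most $2/m^2$ on a light link. The light links contain at most an $\eta$ fraction of the edges, and edges within hubs contribute nothing. Hence $I(X)\leq8\eta/m^2$.

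Each $X_i$ is a non-negative combination of variables $Y_x$ with $\dist(i,J_x)\leq m$. So if $\E{X_iX_j}>0$, then there are $x,y$ with $\dist(i,J_x)\leq m$, $\dist(j,J_y)\leq m$ and $\phi(x+y)>0$. Either $x=y$, or $J_x$ and $J_y$ are joined by a light link. In both cases
\[
 \dist(i,j)\leq m+2m+m+2m+m\leq8m,
\]
and so $X$ is weakly $4m$-local.

\paragraph{Non-amenability.}
Consider any partition of $G$ into communities of radius at most $R=m\ell/32$. Say that a community \emph{owns} $x\in\Gamma$ if it contains more than half of $J_x$. Each $x$ has at most one owner.

Let $C\subseteq B_R(c)$ be a community, and choose $z\in\Gamma$ so that $c$ lies in $J_z$ or on a link that ends in $J_z$. Suppose that $C$ owns $x$. Then there is a shortest path from $c$ to $J_x$ of length at most $R$. The first hub on this path is $J_z$ or is linked to $J_z$, and afterwards the path crosses at most $R/m$ links. Since $\ell\geq32$,
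\[
 \|x+z\|\leq2+2R/m\leq\ell/8.
\]
We may thus apply \eqref{eq:expansion} to the set owned by each community. Summing over the communities, at most $M|\Gamma|/8$ of the $M|\Gamma|/2$ heavy edges of $Q$ have both endpoints owned by the same community.

Call a vertex of $J_x$ \emph{stray} if its community does not own $x$, and let $S$ be the total number of stray vertices. Let $T$ be the number of heavy links that contain a cut edge. If a heavy link from $J_x$ to $J_y$ has no cut edge and no stray endpoint, then $x$ and $y$ have the same owner. As each hub vertex is an endpoint of only one link, it follows that
\[
 S+T\geq\tfrac38M|\Gamma|.
\]

The stray vertices of $J_x$ are divided by the communities into sets of size at most $D/2$. At least $\alpha|F|$ edges of $J_x$ leave each such set $F$, all of these edges are cut, and each edge leaves at most two of the sets. So at least $\alpha S/2$ edges are cut within hubs. The total number of cut edges is at least
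\[
 \frac\alpha2S+T\geq\frac{3\alpha}{16}M|\Gamma|.
\]
By \eqref{eq:edges}, they form a fraction of at least $3\alpha/(128m)>\beta/m$ of all edges. This proves Proposition~\ref{prop:network}.\qed

\end{document}
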